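\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gk}{\mathfrak k}
\newcommand{\te}{\mathfrak t}
\newcommand{\gH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbk}{\Bbbk}
\newcommand{\vth}{\vartheta}
\newcommand{\wg}{\widehat{\g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
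\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Rigidity of Poisson-commutative subalgebras]{Rigidity of Poisson-commutative subalgebras\\ for twisted current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra and $\vth$ an automorphism of $\g$ of finite order. Invariants of the loop algebra give Poisson-commutative subalgebras of $\cS(\g[t]^\vth)$: the classical Feigin--Frenkel centre, the universal Gaudin subalgebra, and their twisted versions due to Panyushev and Yakimova. We prove a converse. If a Poisson-commutative subalgebra of $\cS(\g[t]^\vth)$ has sufficiently many independent leading terms, then a Lax matrix can be recovered from it, and all its Hamiltonian flows are isospectral.

For $\vth=\mathrm{id}$, it follows that the Feigin--Frenkel and Gaudin algebras are characterised among the graded $\g$-invariant Poisson-commutative subalgebras by a count of algebraically independent elements. Without the grading, a shift of $t$ is the only further freedom. For $\vth\ne\mathrm{id}$ and semisimple $\g^\vth$, we obtain a finite list indexed by ideals of $\g^\vth$. The two algebras of Panyushev and Yakimova are its extreme members.
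\end{abstract}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Throughout, $\g$ is a simple Lie algebra of rank $r$ with adjoint group $G$, and $\vth$ is an automorphism of order $m\ge1$ with fixed-point subalgebra $\g_0$. The symmetric algebra of a Lie algebra is always equipped with its Lie--Poisson bracket.

Two Poisson-commutative subalgebras of $\cS(\g[t])^\g$ underlie the theory of Gaudin models \cite{FFR}. The first, $\cZ(\wg)\subset\cS(t\g[t])$, is the graded image of the Feigin--Frenkel centre $\mathfrak z(\wg)$ \cite{FF}. The second, $\cZ(\wg,[0])$, is the classical universal Gaudin subalgebra of Ilin and Rybnikov \cite{IR}. Yakimova showed that the second is a limit of images of the first under affine changes of $t$ \cite{Y}. Panyushev and Yakimova introduced twisted analogues $\cZ(\wg^\vth)$ and $\cZ(\wg^\vth,[0])$ inside $\cS(\g[t]^\vth)^{\g_0}$ \cite{PY21,PY}. All four algebras come from splittings of a loop algebra, as in the Adler--Kostant--Symes scheme \cite{RS}.

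Are there any other commuting families of comparable size? The known uniqueness theorems start from a prescribed Hamiltonian. Rybnikov proved that $\cZ(\wg)$ is the Poisson centraliser of one quadratic element \cite{R}, and there is a similar result for $\cZ(\wg,[0])$ \cite[Prop.\,4.9]{IR}. These results do not apply to a subalgebra that has no element in common with the known ones. In this paper we prescribe no Hamiltonian, no degrees of generators, and no Lax representation. We show that the Lax matrix, and in the invariant case the splitting, can be recovered from commutativity.

The result is easiest to state for $\vth=\mathrm{id}$. Let $\cA\subset\cS(\g[t])^\g$ be Poisson-commutative, and set $\cS_N=\cS(\g\oplus\g t\oplus\dots\oplus\g t^N)$. Let $r_N$ be the largest number of elements of $\cA\cap\cS_N$ that are algebraically independent over $\cS_{N-1}$. We prove that $r_N\le r$ for all $N\ge1$ (Proposition~\ref{bound}). Both $\cZ(\wg)$ and $\cZ(\wg,[0])$ attain this bound for every $N$. Conversely, suppose only that
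\begin{equation}\label{count}
r_1=r,\qquad\text{and}\qquad r_N=r_{N+1}=r\ \text{ for infinitely many } N. \tag{$*$}
\end{equation}
Then $\cA$ lies either in $\cZ(\wg,[0])$ or in an algebra obtained from $\cS(\g)^\g\otimes\cZ(\wg)$ by a shift $t\mapsto t-s$, where $s$ is a rational function of the Casimirs of $\g$ (Theorem~\ref{untwisted}). If $\cA$ is graded, then no shift occurs. This also characterises the Feigin--Frenkel centre itself (Corollary~\ref{graded}).

For general $\vth$, the condition $r_N=r$ is replaced by the requirement that the leading coefficients of differentials, taken in $m$ consecutive orders, span a Cartan subalgebra. Suppose that $m>1$ and that $\g_0$ is semisimple. We show that a $\g_0$-invariant Poisson-commutative subalgebra satisfying the analogue of \eqref{count} either comes from a smaller reductive Lie algebra or lies in one of finitely many explicit algebras of invariants (Theorem~\ref{twisted}). These are indexed by the ideals $\gk\subset\g_0$. Up to Casimirs, $\gk=0$ and $\gk=\g_0$ give $\cZ(\wg^\vth)$ and $\cZ(\wg^\vth,[0])$. In particular, the parameter $s$ that joins the two algebras for $m=1$ has no counterpart for $m>1$. This accords with the contrast between them found in \cite{PY}.

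Both theorems rest on Theorem~\ref{lax}, which constructs the Lax matrix and needs no invariance. Its proof occupies Section~\ref{sec-lax}. We regard Hamiltonians of high order as approximate Lax operators. This idea comes from the symmetry approach to evolution equations \cite{MSS}, and we implement it by a dressing argument of Drinfeld--Sokolov type \cite{DS}. The level sets of $\cA$ then behave like isoparametric submanifolds \cite{T}, and their Codazzi equations produce a root system. Section~\ref{sec-inv} contains the classification in the invariant case.

We do not classify subalgebras that fail the size conditions, and we do not address the quantisation problems posed in \cite{PY}. It would be interesting to know whether the condition $r_1=r$ can be dropped from \eqref{count}.

\section{Setup and notation}

\subsection{The generic element of the dual of a current algebra}
Let $\g=\bigoplus_{i\in\mathbb Z/m\mathbb Z}\g_i$ be the grading defined by $\vth$. We number it so that the twisted loop algebra is $\wg^\vth=\bigoplus_{i\in\mathbb Z}\g_it^i$. This is opposite to the numbering in \cite{PY}. Set
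\[
\cS=\cS(\g[t]^\vth),\qquad \cS_N=\cS(\g_0\oplus\g_1t\oplus\dots\oplus\g_Nt^N),\qquad K=\operatorname{Frac}\cS .
\]
Let $\cL$ be the space of series $\sum_{i\le n}\xi_it^i$ with $\xi_i\in\g_i\otimes K$. It is a Lie algebra over $E=K((t^{-m}))$. When roots are needed, we pass to a sufficiently large finite extension $K'$ of $K$ and to $F=K'((t^{-1}))$. Then $\cL\otimes_EF=\g\otimes F$.

The symbol $\deg$ always means the degree in $t$. For a subspace $V\subset\cL$, we write $V_{\le n}$ and $V_{<n}$ for its elements of degree $\le n$ and $<n$. By $\cL_{\ge0}$ and $\cL_{>0}$ we mean the polynomials in $t$ and those without constant term. Let $(\,,)$ be the Killing form and $\langle\xi,\eta\rangle\in K$ the constant term of $(\xi,\eta)$.

Define $x_i\in\g_{-i}\otimes K$ by $(x_i,\xi)=\xi t^i\in\cS$ for $\xi\in\g_i$, and put
\[
L=x_0+x_1t^{-1}+x_2t^{-2}+\dots\in\cL_{\le0}.
\]
Thus $\cS_N$ consists of the polynomials in $x_0,\dots,x_N$. The centraliser $\te_0$ of $x_0$ in $\g_0\otimes K$ is a Cartan subalgebra of $\g_0\otimes K$. The centraliser $\te$ of $\te_0$ in $\g\otimes K$ is a Cartan subalgebra of $\g\otimes K$ \cite[Lemma\,8.1]{Kac}.

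Each $v\in\cL_{\le0}$ defines a derivation $\partial_v$ of $K$ by $\partial_vL=v$. It extends to $K'$ and acts on series coefficientwise. The differential $df\in\cL_{\ge0}$ of $f\in K$ is given by $\partial_vf=\langle df,v\rangle$. We have
\begin{equation}\label{basic}
[\partial_v,\partial_w]=\partial_u\ \text{ with }\ u=\partial_vw-\partial_wv,\qquad
\langle\partial_vdf,w\rangle=\langle\partial_wdf,v\rangle .
\end{equation}
The Poisson bracket is $\{f,g\}=\langle L,[df,dg]\rangle$. Hence $\{f,\cdot\}=\partial_{X_f}$, where $X_f$ is obtained from $[L,df]$ by deleting the positive powers of $t$. The function $f$ is $\g_0$-invariant if and only if $[L,df]$ has no constant term. Set
\[
D_f=\partial_{X_f}+\ad df .
\]

\begin{lm}\label{easy}
If $f\in\cS_N$ and $g\in\cS_{N'}$ commute, then $\deg[df,dg]\le\max(N,N')$ and $\deg D_f(dg)\le N$.
\end{lm}
\begin{proof}
For $k>\max(N,N')$, the variable $x_k$ enters $\{f,g\}$ linearly, paired with the coefficient of $t^k$ in $[df,dg]$. This gives the first claim. The second follows from the identity $d\{f,g\}=D_f(dg)-\partial_{X_g}df$.
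\end{proof}

\subsection{Symbols}
Let $\cA\subset\cS$ be a Poisson-commutative subalgebra and $\cA_N=\cA\cap\cS_N$. For $N\ge1$, the \emph{$N$-th symbol} of $f\in\cA_N$ is the coefficient of $t^N$ in $df$. Let $\ga_N\subset\g_N\otimes K$ be the $K$-span of these symbols. By the Jacobian criterion, $r_N=\dim\ga_N$ is the largest number of elements of $\cA_N$ that are algebraically independent over $\cS_{N-1}$. Lemma~\ref{easy} gives $[\ga_N,\ga_{N'}]=0$ for all $N,N'\ge1$.

\begin{df}
A \emph{window} is a set $W_N=\{N,\dots,N+m-1\}$ with $N\ge1$. It is \emph{full} if $\bigoplus_{j\in W_N}\ga_j$ is a Cartan subalgebra of $\g\otimes K$. The algebra $\cA$ is \emph{large} if $W_N$ and $W_{N+m}$ are both full for infinitely many $N$.
\end{df}

All full windows give the same graded Cartan subalgebra $\ga$, and $\ga$ contains every $\ga_N$. In the untwisted invariant case, fullness is a numerical condition.

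\begin{prop}\label{bound}
Suppose that $m=1$ and $\cA\subset\cS^\g$. Then $r_N\le r$, with equality if and only if $\ga_N$ is a Cartan subalgebra.
\end{prop}
\begin{proof}
It suffices to show that every symbol is semisimple. A symbol is a $G$-equivariant map $\g^{N+1}\to\g$. If its nilpotent part is nonzero, we get a $G$-equivariant rational map from $\g^{N+1}$ to the projectivised nilpotent cone.

There is a finite abelian subgroup $A\subset G$ with $\g^A=0$. For $\mathfrak{sl}_n$, take the image of the finite Heisenberg group of order $n^3$. For $\mathfrak{so}_n$, take the image of the diagonal matrices of $SO_n$ in an orthonormal basis. If $-1$ lies in the Weyl group, take the group generated by the $2$-torsion of a maximal torus and a Chevalley involution. For $\mathsf E_6$, write $\g=\mathfrak{sl}_3^{\oplus3}\oplus V\oplus V^*$ with $V=(\bbk^3)^{\otimes3}$, and take the group generated by the grading automorphism of order $3$ and the Heisenberg subgroup of the diagonal $SL_3$.

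If a finite abelian group has a smooth fixed point on $X$, and $X\dashrightarrow Y$ is an equivariant rational map to a complete variety, then the group has a fixed point on $Y$ \cite{KS}. Hence $A$ has a nonzero nilpotent eigenvector in $\g$. The graded Jacobson--Morozov theorem then gives an $\mathfrak{sl}_2$-triple whose semisimple element lies in $\g^A=0$, a contradiction.
\end{proof}

\subsection{Algebras of invariants}\label{examples}
Let $\g_0=\gk\oplus\gk'$ be a sum of two ideals. Identify $\gk\oplus(t\g[t])^\vth$ with the quotient of $\wg^\vth$ by the $\g[t^{-1}]^\vth$-submodule $\gk'\oplus(t^{-1}\g[t^{-1}])^\vth$, and set
\[
\cZ_\gk=\cS\bigl(\gk\oplus(t\g[t])^\vth\bigr)^{\g[t^{-1}]^\vth}.
\]
Then $\cZ_{\g_0}=\cZ(\wg^\vth,[0])$ and $\cZ_{\{0\}}=\cZ(\wg^\vth)$ in the notation of \cite{PY}.

Let $H_1,\dots,H_r$ be basic invariants of $\g$. The algebra $\cZ_{\g_0}$ is Poisson-commutative \cite[Sect.\,2]{PY} and contains the coefficients of the series $H_j(L)$. The $N$-th symbol of the coefficient of $t^{-N}$ is the $\g_N$-component of $\operatorname{grad}H_j(x_0)$. Therefore all windows are full for $\cZ_{\g_0}$, with $\ga=\te$. The coefficients of the series $H_j(L-x_0)$ lie in $\cZ_{\{0\}}$ and commute by \cite{RS}. If $x_1$ is regular semisimple, the same computation shows that all their windows are full.

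Now let $m=1$. For $s\in\bbk(x_0)^G$, put
\[
Y_s=\sum_{i\ge0}(x_{i+1}-sx_i)\,t^{-i}=(t-s)L-tx_0 .
\]
Let $\cZ(s)$ consist of the elements of $\cS$ that are polynomials over $\bbk(x_0)^G$ in the coefficients of $H_1(Y_s),\dots,H_r(Y_s)$. For $s\in\bbk$, this is the image of $\cZ(0)=\cS(\g)^\g\otimes\cZ(\wg)$ under $t\mapsto t-s$. Functions in $\bbk(x_0)^G$ commute with all invariants, so they can be treated as constants in brackets of invariants. Hence every $\cZ(s)$ is Poisson-commutative. All its windows are full. Finally, set $\cZ(\infty)=\cZ(\wg,[0])$.

\section{The Lax matrix of a large subalgebra}\label{sec-lax}

In this section, $\cA\subset\cS$ is any large Poisson-commutative subalgebra, and $M$ is the largest element of its first full window.

\begin{thm}\label{lax}
There are a Cartan subalgebra $\gc$ of the $E$-algebra $\cL$, a reductive subalgebra $\gH\supset\gc$, and an element $\lambda\in\gc$, regular in $\gH$, with the following properties.
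\begin{itemize}
\item[\sf (i)] For every $f\in\cA$, we have $df\in\gc+\cL_{\le0}$ and $\{f,\lambda\}=[\lambda,df]$.
\item[\sf (ii)] Let $\pi$ be the orthogonal projection of $\cL$ onto $[\gH,\gH]$, and write $\lambda=\pi(L)+\mu$. Then $\pi$ and $\mu$ depend only on $x_0,\dots,x_M$.
\end{itemize}
\end{thm}

We construct $\gc$ first, and then read off $\gH$ and $\lambda$ from the way $\gc$ varies with $L$.

\subsection{A formal Cartan subalgebra}
Write $\cL=\widehat\ga\oplus\widehat\ga^\perp$, where the summands consist of the series with coefficients in $\ga$ and in $\ga^\perp$.

\begin{lm}\label{dress}
There is $\gamma\in\exp(\ad\cL_{<0})$ such that, with $\gc=\gamma(\widehat\ga)$ and $\gm=\gamma(\widehat\ga^\perp)$, the component $(df)_\gm$ lies in $\cL_{\le0}$ for every $f\in\cA$.
\end{lm}
\begin{proof}
We construct $\gamma_k$, $k\ge1$, such that the $\widehat\ga^\perp$-component of $\gamma_k^{-1}df$ has degree at most $\max(N-k,0)$ for all $N$ and all $f\in\cA_N$. Take $\gamma_1=1$.

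Given $\gamma_k$ and $f\in\cA_N$ with $N>k$, let $a$ be the $N$-th symbol of $f$ and $u$ the coefficient of $t^{N-k}$ in this component. Define $a',u'$ likewise for $f'\in\cA_{N'}$ with $N'>k$. Since $N+N'-k>\max(N,N')$, Lemma~\ref{easy} gives $[a,u']=[a',u]$. The symbols $a$ that occur here span $\ga$. Decomposing into root spaces, we find a unique $y\in\ga^\perp$ such that $u=[y,a]$ for all these pairs $(a,u)$. By uniqueness, $y\in\g_{-k}\otimes K$.

Set $\gamma_{k+1}=\gamma_k\exp(\ad yt^{-k})$. This removes every $u$. For $N\le k$, it changes $\gamma_k^{-1}df$ only in degrees $\le0$. The required $\gamma$ is $\lim\gamma_k$.
\end{proof}

The decomposition $\cL=\gc\oplus\gm$ is orthogonal and compatible with the filtration by degree. Put $\phi_f=(df)_\gc$. Then
\begin{equation}\label{pair}
\partial_vf=\langle\phi_f,v\rangle\qquad (f\in\cA,\ v\in\cL_{<0}).
\end{equation}
In particular, $\partial_v$ kills $\cA$ for $v\in\gm_{<0}$.

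A \emph{frame} of a full window $W$ is a family $f_i\in\cA_{N_i}$, $1\le i\le r$, with $N_i\in W$, whose symbols form a basis of $\ga$. Consideration of leading terms gives the following facts, the second by successive approximation.
\begin{itemize}
\item[(F1)] If $0\ne w\in\gm$, then $\deg[\phi_{f_i},w]=\deg w+N_i$ for some $i$.
\item[(F2)] Every $v\in\gm_{\le n}$ equals $\sum_i[\phi_{f_i},v_i]$ with $v_i\in\gm_{\le n-N_i}$.
\item[(F3)] If $v\in\cL_{<0}$ and $-\deg v_\gc\in W$, then $\partial_v$ does not kill $\cA$.
\end{itemize}

For $v\in\cL_{\le0}$, the map $h\mapsto(\partial_vh)_\gm$ is an $E$-linear $1$-cocycle of $\gc$ with values in $\gm$, hence a coboundary. So there is a unique $Bv\in\gm$ such that
\[
\nabla_v=\partial_v-\ad Bv
\]
preserves $\gc$. The map $B$ is $K$-linear. By uniqueness,
\begin{equation}\label{unique}
\text{if $\partial_u-\ad w$ preserves $\gc$, then $Bu=w_\gm$.}
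\end{equation}
We have $[Bv,\phi_f]=(\partial_v\phi_f)_\gm$. If $f\in\cA_j$ and $\deg v<-j$, then $\partial_vdf=0$, so $\partial_v\phi_f\in\cL_{\le0}$. Thus (F1) yields
\begin{equation}\label{apriori}
\deg Bv\le0\ \text{ always},\qquad \deg Bv\le-N\ \text{ if $W_N$ is full and }\deg v\le-N-m .
\end{equation}
It follows that $\nabla_v$ preserves the filtration. Being a derivation that preserves $\gc$, it also preserves $\gm$ and each root space of $\gc\otimes F$. Moreover, $\alpha(\nabla_vh)=\partial_v\alpha(h)$ for every root $\alpha$ and every $h\in\gc$.

\begin{lm}\label{flow}
Let $f\in\cA_N$.
\begin{itemize}
\item[\sf (i)] $BX_f=-(df)_\gm$. Equivalently, $D_f=\nabla_{X_f}+\ad\phi_f$.
\item[\sf (ii)] $B(D_fv)=D_f(Bv)$ for all $v\in\cL_{<-N}$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Put $w=BX_f+(df)_\gm$, so that $D_f=\nabla_{X_f}+\ad\phi_f+\ad w$. For $g\in\cA$, both $D_f(dg)$ and $D_f((dg)_\gm)$ have degree at most $N$, by Lemmas~\ref{easy} and~\ref{dress}. Hence so does $(D_f\phi_g)_\gm=[w,\phi_g]$. Applying (F1) to arbitrarily distant full windows, we get $w=0$.

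(ii) Here $\partial_vdf=0$ and $\partial_vX_f=[v,df]$. By \eqref{basic}, $[\partial_{X_f},\partial_v]=\partial_{D_fv}$. Therefore
\[
[D_f,\nabla_v]=\partial_{D_fv}-\ad D_f(Bv).
\]
This operator preserves $\gc$, and $D_f(Bv)\in\gm$. Now apply \eqref{unique}.
\end{proof}

Combining the two parts, we obtain
\begin{equation}\label{comm}
B[\phi_f,v]-[\phi_f,Bv]=\nabla_{X_f}(Bv)-B(\nabla_{X_f}v)\qquad(f\in\cA_N,\ v\in\cL_{<-N}).
\end{equation}
The right-hand side obeys any degree estimate that $B$ obeys, however large $N$ is. This is the source of rigidity.

\subsection{Linearity in the spectral parameter}
Set
\[
\cV=\gm_{<0}\oplus\gc_{<-M}.
\]

\begin{prop}\label{linear}
There is an $E$-linear map $e\colon\cL\to\gm$ that kills $\gc$, commutes with $\ad\gc$, and agrees with $B$ on $\cV$.
\end{prop}
\begin{proof}
\emph{Step 1: $B$ kills $\gc_{<-M}$.} Otherwise choose $v\in\gc_{<-M}$ with $\deg Bv$ maximal. By \eqref{comm}, $\deg[\phi_f,Bv]\le\deg Bv$ for all $f\in\cA_M$. This contradicts (F1).

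\emph{Step 2: $\deg Bv\le\deg v+M+m$ for $v\in\gm_{<0}$.} For $n\ge1$, put
\[
c(n)=n+\max\{\deg Bv\mid v\in\gm_{\le-n}\}.
\]
Apply (F2) for the first full window, and then \eqref{comm}. This gives
\[
c(n)\le\max_{1\le j\le M}c(n+j).
\]
Choose a full window $W_N$ with $N>n$. Iterating the inequality, we get $c(n)\le c(n')$ for some $n'$ with $N+m\le n'<N+m+M$. By \eqref{apriori}, $c(n')\le n'-N\le M+m$.

\emph{Step 3: construction of $e$.} Call $\sup_v(\deg Tv-\deg v)$ the \emph{order} of a linear map $T$. Let $\mathcal E$ be the space of $E$-linear endomorphisms of $\gm$ that commute with $\ad\gc$. Suppose that $e'\in\mathcal E$ and that $B'=B-e'$ has finite order $k$ on $\gm_{<0}$. We show that $e'$ can be corrected by an element of $\mathcal E$ of order $k$ so as to lower the order of $B'$. Starting from $e'=0$ and passing to the limit then proves the proposition.

Let $\bar B\colon\gr\gm_{<0}\to\gr\gm$ be the map of degree $k$ induced by $B'$. By \eqref{comm} and Step~2, for $f\in\cA_j$ the commutator $[B',\ad\phi_f]$ has order at most $M+m$ on $\gm_{<-j}$. Choose $N$ with $N+k>M+m$ such that $W_N$ and $W_{N+m}$ are full. Then
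\begin{equation}\label{symb}
\bar B[at^j,v]=[at^j,\bar Bv]\qquad\text{for } N\le j<N+2m,\quad a\in\ga_j,\quad \deg v<-j .
\end{equation}
A homogeneous $u\in\gr\gm_{<0}$ can be written as $\sum_i[a_it^{j_i+m},v_i]$, where $j_i\in W_N$, $a_i\in\ga_{j_i+m}=\ga_{j_i}$, and $\deg v_i<-j_i-m$. Then $t^{-m}u=\sum_i[a_it^{j_i},v_i]$. Using \eqref{symb} for both expressions, we find $\bar B(t^{-m}u)=t^{-m}\bar Bu$.

Hence $\bar B$ extends to an $E$-linear endomorphism of $\widehat\ga^\perp$. By \eqref{symb}, this extension commutes with $\ad\widehat\ga$. The required correction is $\gamma\bar B\gamma^{-1}$.
\end{proof}

\subsection{The Codazzi equations}
Let $R$ be the root system of $\g\otimes F$ with respect to $\gc\otimes F$. The map $e$ acts on the root space of $\alpha\in R$ by a scalar $b_\alpha\in F$.

\begin{lm}\label{codazzi}
For $\alpha,\beta\in R$ and $v\in\cV$, we have
\begin{itemize}
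\item[\sf (i)] $b_{-\alpha}=-b_\alpha$;
\item[\sf (ii)] $b_{\alpha+\beta}(b_\alpha+b_\beta)=b_\alpha b_\beta$ if $\alpha+\beta\in R$;
\item[\sf (iii)] $\partial_vb_\alpha=b_\alpha^2\,\alpha(v_\gc)$.
\end{itemize}
\end{lm}
\begin{proof}
Put $C(v,w)=[ev,w]+[v,ew]$. For $v,w\in\cV$, we have $[\partial_v,\partial_w]=\partial_u$ with
\[
u=\nabla_vw-\nabla_wv+C(v,w)\in\cL_{<0}.
\]
If $v,w\in\gm_{<0}$, then $\partial_u$ kills $\cA$, and $u_\gc=C(v,w)_\gc$. Were this component nonzero, we could multiply $v$ by a power of $t^{-m}$ so that $-\deg u_\gc$ lies in a full window, contrary to (F3). Thus $C(\gm,\gm)\subset\gm$, which is (i). Since also $C(\gc,\cL)\subset\gm$, we have $u\in\cV$ for all $v,w\in\cV$.

The operator
\[
[\nabla_v,\nabla_w]=\partial_u-\ad\bigl(\nabla_v(ew)-\nabla_w(ev)+[ev,ew]\bigr)
\]
preserves $\gc$. Write $e_v=[\nabla_v,e]$. By \eqref{unique} and Proposition~\ref{linear},
\begin{equation}\label{cod}
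e_v(w)-e_w(v)=e\,C(v,w)-[ev,ew]_\gm .
\end{equation}
The map $e_v$ is $E$-linear, kills $\gc$, and acts on the root space of $\alpha$ by $\omega_\alpha(v):=\partial_vb_\alpha$. For fixed $w$, all terms of \eqref{cod} other than the first are $E$-linear in $v$. As $\cV$ spans $\cL$ over $E$, each $\omega_\alpha$ extends to an $F$-linear form on $\g\otimes F$. With this extension, \eqref{cod} holds for all $v,w\in\g\otimes F$.

Take root vectors $v,w$ for distinct roots $\alpha,\beta$. The left-hand side of \eqref{cod} is $\omega_\beta(v)w-\omega_\alpha(w)v$, whereas the right-hand side has weight $\alpha+\beta$. So both vanish. This gives (ii), and shows that $\omega_\beta$ kills all root spaces except possibly that of $\beta$. Since $\omega_\beta=-\omega_{-\beta}$, it kills that one too. Finally, take $v\in\gc$ and a root vector $w$ for $\beta$. Then \eqref{cod} reads $\omega_\beta(v)=b_\beta^2\beta(v)$, which completes (iii).
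\end{proof}

\begin{proof}[Proof of Theorem~\ref{lax}]
By Lemma~\ref{codazzi}, the set $R'=\{\alpha\mid b_\alpha\ne0\}$ is a closed symmetric subsystem of $R$, and $\alpha\mapsto-1/b_\alpha$ is odd and additive on it. Hence $\gH=\gc\oplus e(\gm)$ is a reductive subalgebra, and there is a unique $\lambda\in\gc\cap[\gH,\gH]$ with $\alpha(\lambda)=-1/b_\alpha$ for $\alpha\in R'$. This element is regular in $\gH$. It is defined over $E$, since the conditions on it can be written as
\begin{equation}\label{inverse}
[ew,\lambda]=w\qquad\text{for } w\in e(\gm).
\end{equation}

Let $f\in\cA$. By Lemma~\ref{flow}, the derivation $D_f$ preserves $\gc$ and $\gm$. The $E$-linear map $[D_f,e]$ vanishes in all sufficiently low degrees, so it is zero. Applying $D_f$ to \eqref{inverse}, we see that $D_f\lambda\in\gc\cap[\gH,\gH]$ centralises $e(\gm)$. Therefore $D_f\lambda=0$. Together with Lemma~\ref{dress}, this proves (i).

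Let $v\in\cV$. Then $\partial_v=\nabla_v+\ad ev$ preserves $[\gH,\gH]$, so it commutes with $\pi$. Lemma~\ref{codazzi}(iii) gives $\nabla_v\lambda=\pi(v_\gc)$, and \eqref{inverse} gives $[ev,\lambda]=\pi(v_\gm)$. Thus $\partial_v\lambda=\pi(v)=\partial_v\pi(L)$, that is,
\begin{equation}\label{const}
\partial_v\mu=0\qquad\text{for all } v\in\cV .
\end{equation}
Since $\cV\supset\cL_{<-M}$, this proves (ii).
\end{proof}

\section{Classification of invariant subalgebras}\label{sec-inv}

From now on, $\cA\subset\cS^{\g_0}$ is a large Poisson-commutative subalgebra whose window $W_1$ is full. Thus $M=m$. We may adjoin $\cS(\g_0)^{\g_0}$ to $\cA$, and we do so. The differentials of these Casimirs span $\te_0$.

For $f\in\cA$, invariance gives $X_f\in\cL_{<0}$, and $\partial_{X_f}$ kills $\cA$. By (F3) and Lemma~\ref{flow},
\begin{equation}\label{tangent}
X_f\in\cV,\qquad (df)_\gm=-eX_f,\qquad df\in\gH .
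\end{equation}

\begin{prop}\label{support}
There is a $\vth$-stable reductive subalgebra $\h\subset\g$ of rank $r$, containing $\g_0$, such that $\gH\otimes_EF=\h\otimes F$ and $\cA\subset\cS(\h[t]^\vth)$.
\end{prop}
\begin{proof}
By \eqref{tangent}, $\gH$ contains $\te_0$. Being reductive of rank $r$, the algebra $\gH\otimes F$ then contains $\te$. So it equals $\h\otimes F$, where $\h$ is a sum of $\te$ and some root spaces of $\te$. This $\h$ is defined over a finite extension $K_0$ of $\bbk(x_0)$. It is $\vth$-stable, because $\gH\subset\cL$. Let $\gn=\h^\perp$, and let $y\in\gn\cap(\g_0\otimes K_0)$. We claim that $y=0$.

Take $f\in\cA_N$, $N\ge1$, with $N$-th symbol $a$. Let $v=nt^{-N}$ with $n\in\gn\cap(\g_{-N}\otimes K_0)$. Then $\langle df,v\rangle=0$. For $w\in\cL_{<0}$ we have $\partial_wv=0$, and hence
\[
\langle\partial_vdf,w\rangle=\langle\partial_wdf,v\rangle=\partial_w\langle df,v\rangle=0 .
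\]
So $\partial_vdf$ is constant in $t$, and it lies in $\h\otimes K'$. Now apply $\partial_v$ to the invariance identity $\langle L,[df,y]\rangle=0$. We get
\[
(n,[a,y])+(x_0,[\partial_vdf,y])=0 .
\]
The second term vanishes, since $x_0\in\h$ and $[\h,\gn]\subset\gn$. As $n$ is arbitrary, $[a,y]=0$. Thus $y$ centralises $\ga$, so $y\in\ga\otimes K'\subset\h\otimes K'$. This proves the claim.

Consequently $\h$ contains $\g_0$. Conjugating by the connected subgroup of $G$ with Lie algebra $\g_0$, we see that $\h$ contains a Cartan subalgebra of $\g$ defined over $\bbk$. Therefore $\h$ is defined over $\bbk$. The last assertion follows from \eqref{tangent}.
\end{proof}

Call $\cA$ \emph{essential} if it lies in no $\cS(\h[t]^\vth)$ with $\h\ne\g$ as in Proposition~\ref{support}. This holds automatically if $\vth=\mathrm{id}$. It also holds if $\vth$ is an outer involution, because $\g_0$ is then a maximal subalgebra of rank less than $r$.

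Assume that $\cA$ is essential. Then $e$ is invertible on $\gm$, and $\lambda=L+\mu$. The next lemma recovers the splitting of the loop algebra.

\begin{lm}\label{split}
The series $\mu$ has coefficients in $\te$, and $\cL=P+Q$, where
\[
P=\{p\in\cL_{\ge0}\mid[\mu,p]\in\cL_{>0}\},\qquad
Q=\{q\in\cL_{\le0}\mid[\mu+x_0,q]\in\cL_{<0}\}.
\]
\end{lm}
\begin{proof}
Let $f\in\cA$. By \eqref{const} and \eqref{tangent}, $\{f,\lambda\}=X_f$. Theorem~\ref{lax} then gives $X_f=[\lambda,df]$, so
\[
[\mu,df]=X_f-[L,df]\in\cL_{>0}.
\]
Thus $df\in P$. If $f$ is a Casimir, the right-hand side is zero. Hence $\mu$ centralises $\te_0$.

An element $q\in\cL_{\le0}$ lies in $Q$ if and only if $[\lambda,q]\in\cL_{<0}$. So $Q$ contains $\gc_{\le0}$ and every $(df)_\gm$. Therefore $P+Q$ contains every $\phi_f$. Since $W_1$ is full, it contains $\gc_{\le m}$.

Let $v\in\gm_{<0}$. By \eqref{const}, $\partial_v$ preserves $P$ and $Q$. For $h\in\gc_{<-m}$, we have $\partial_h=\nabla_h$, whence $\partial_hdf\in\gc+\cL_{\le0}$ and
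\[
\langle\partial_v\phi_f,h\rangle=\langle\partial_vdf,h\rangle=\langle\partial_hdf,v\rangle=0 .
\]
Thus $\partial_v\phi_f\equiv[ev,\phi_f]$ modulo $\gc_{\le m}$, and $[ev,\phi_f]\in P+Q$. By (F2) for distant full windows, these elements span $\gm$. For $w\in\gm$, we now get $[ev,w]=\partial_vw-\nabla_vw\in P+Q$. Hence $P+Q\supset\gm+[\gm,\gm]=\cL$.
\end{proof}

\begin{prop}\label{shift}
Let $\cA$ be essential.
\begin{itemize}
\item[\sf (i)] If $m=1$, then $\mu=0$ or $\mu=-\dfrac{t}{t-s}\,x_0$ with $s\in\bbk(x_0,x_1)$.
\item[\sf (ii)] If $m>1$, then $\mu=-x_0'+\chi$. Here $x_0'$ is the component of $x_0$ in a semisimple ideal $\gk'$ of $\g_0$, and $\chi$ lies in the centre of $\g_0\otimes K$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\Delta$ be the root system with respect to $\te$. For $\alpha\in\Delta$, let $\bar\alpha\ne0$ be its restriction to $\te_0$ and $n_\alpha$ the size of its $\vth$-orbit. Put $\tau=t^{m/n_\alpha}$.

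The space $\cL\otimes_KK'$ is the direct sum of its $\te$-part and one summand for each $\vth$-orbit in $\Delta$. The spaces $P$ and $Q$ decompose accordingly. Projection to the root space of $\alpha$ identifies the summand of its orbit with $t^{j_\alpha}K'((\tau^{-1}))$, where $0\le j_\alpha<m/n_\alpha$. The roots of $\g_0$ are exactly the $\bar\alpha$ with $j_\alpha=0$. On this summand, $\ad\mu$ and $\ad x_0$ are the multiplications by
\[
u=\alpha(\mu)\in K'((\tau^{-1}))\qquad\text{and}\qquad a=\alpha(x_0)\ne0 .
\]
We apply Lemma~\ref{split} to it.

If $j_\alpha\ne0$, then $t^{j_\alpha}\in P$ and $t^{j_\alpha}\tau^{-1}\in Q$. This forces $u$ to be constant in $t$.

Let $j_\alpha=0$. Decomposing $\tau^{-1}$ according to $P+Q$, we see that $\deg u\le0$. Decomposing $1$, we see that either $u=0$ or $\deg(u+a)<0$. In the latter case, decomposing $\tau$ gives $\tau-s_\alpha\in P$ for some $s_\alpha\in K'$. Hence
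\begin{equation}\label{roots}
\alpha(\mu)=0\qquad\text{or}\qquad\alpha(\mu)=-\frac{\tau}{\tau-s_\alpha}\,\alpha(x_0).
\end{equation}
So $\mu$ is a rational function of $t$, regular at $0$ and $\infty$, with at most simple poles.

Suppose that $\mu$ has a pole $t_0$, with residue $\rho$. Put $\Delta_1=\{\alpha\mid\alpha(\rho)\ne0\}$. For $\alpha\in\Delta_1$, we have $j_\alpha=0$ and
\[
\alpha(\rho)=-\frac{t_0}{m}\,n_\alpha\,\bar\alpha(x_0).
\]
Note that $x_0$ is generic, so no nonzero integral combination of the $\bar\alpha$ vanishes on it. If $\Delta_1\ne\Delta$, the irreducibility of $\Delta$ gives $\alpha\in\Delta_1$ and $\beta\notin\Delta_1$ such that $\delta=\alpha+\beta$ is a root. Then $\delta\in\Delta_1$ and $n_\delta\bar\delta=n_\alpha\bar\alpha$. Positively proportional roots of $\g_0$ are equal. Hence $\bar\beta=0$, which is impossible.

Thus $\Delta_1=\Delta$, and $\alpha\mapsto n_\alpha\bar\alpha$ is the restriction of a linear map. Choose simple roots $\alpha_i$ by means of a regular rational element of $\te_0$. The highest root $\theta=\sum k_i\alpha_i$ is fixed by $\vth$. Therefore
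\[
\sum k_i\bar\alpha_i=\bar\theta=\sum k_in_{\alpha_i}\bar\alpha_i ,
\]
and all $n_{\alpha_i}$ equal $1$. Since all $j_\alpha$ vanish, $\vth$ fixes every root vector, so $m=1$. By \eqref{roots}, $\mu=-tx_0/(t-s)$ with $s=t_0$. The coefficient of $t^{-1}$ in $\mu$ is $-sx_0$, so $s\in\bbk(x_0,x_1)$ by Theorem~\ref{lax}(ii).

If $\mu$ has no pole, then $\mu\in\te_0$. By \eqref{roots}, each root $\sigma$ of $\g_0$ satisfies $\sigma(\mu)=0$ or $\sigma(\mu)=-\sigma(x_0)$. The sum of two roots of different kinds would be of neither kind. Hence the kind is constant on each simple ideal of $\g_0$. This gives (ii), and also the remaining cases $\mu=0$ and $\mu=-x_0$ of (i).
\end{proof}

\begin{thm}\label{twisted}
Suppose that $m>1$ and $\g_0$ is semisimple. Let $\cA\subset\cS(\g[t]^\vth)^{\g_0}$ be a large essential Poisson-commutative subalgebra whose window $W_1$ is full. Then there is a decomposition $\g_0=\gk\oplus\gk'$ into ideals such that
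\[
\cA\subset\cS(\gk')^{\gk'}\otimes\cZ_\gk .
\]
For this decomposition, the algebra on the right is Poisson-commutative.
\end{thm}
\begin{proof}
By Proposition~\ref{shift}, $\lambda=L-x_0'$. This is the generic element of the dual of $\gk\oplus(t\g[t])^\vth$. For $\xi\in\gk'\oplus(t^{-1}\g[t^{-1}])^\vth$, we have $[\xi,\lambda]\in\gm_{<0}$, so $\partial_{[\xi,\lambda]}$ kills $\cA$ by \eqref{pair}. Together with $\gk$-invariance, this gives $\cA\subset\cS(\gk')\otimes\cZ_\gk$. The stated inclusion now follows from $\gk'$-invariance.

Every $v\in\gm_{<0}$ equals $[ev,\lambda]$ with $ev\in\cL_{\le0}$, so $\partial_v$ kills $\cZ_\gk$. For $f\in\cZ_\gk$, invariance under $\g[t^{-1}]^\vth$ says that $[\lambda,df]\in\cL_{<0}$. Since $[x_0',df]\in\cL_{>0}$, we get $X_f=[\lambda,df]\in\gm_{<0}$. Thus $\cZ_\gk$ is Poisson-commutative. It commutes with $\cS(\gk')$ because it consists of $\g_0$-invariants.
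\end{proof}

\begin{rmk}
If $\vth$ is an outer involution and $\g_0$ is simple, as for $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, $(\mathsf E_6,\mathsf F_4)$, or $(\mathsf E_6,\mathsf C_4)$, the only possibilities are $\cZ(\wg^\vth,[0])$ and $\cS(\g_0)^{\g_0}\otimes\cZ(\wg^\vth)$. In general, $\gk=\g_0$ always occurs, and $\gk=0$ occurs if $x_1$ is regular semisimple; see Section~\ref{examples}. We do not claim that every ideal occurs. If $\g_0$ has a centre, Proposition~\ref{shift} determines the Lax matrix up to the shift $\chi$.
\end{rmk}

\begin{thm}\label{untwisted}
Let $\cA\subset\cS(\g[t])^\g$ be a Poisson-commutative subalgebra satisfying \eqref{count}. Then $\cA\subset\cZ(s)$ for some $s\in\bbk(x_0)^G\cup\{\infty\}$.
\end{thm}
\begin{proof}
By Proposition~\ref{bound}, $\cA$ is large and $W_1$ is full. So Proposition~\ref{shift}(i) applies. If $\mu=0$, then $\lambda=L$, and $\cA\subset\cZ(\infty)$ as in the proof of Theorem~\ref{twisted}. Otherwise
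\[
(t-s)\lambda=Y_s=y+O(t^{-1}),\qquad y=x_1-sx_0,\qquad s\in\bbk(x_0,x_1).
\]
By \eqref{apriori}, $\deg b_\alpha\le1$, so $\deg\alpha(\lambda)\ge-1$ for all $\alpha\in R$. Hence $y$ is a regular element of $\ga$.

We show that $s$ does not depend on $x_1$. This step uses that $\cA$ consists of polynomials. Give $x_0$ a general value in $\g$, and regard $s$, $y$, and the elements $f\in\cA_1$ as functions of $x_1$. By \eqref{pair} and \eqref{const}, the vector fields $x_1\mapsto[\xi,y]$, $\xi\in\g$, kill $s$ and $f$. On a level set of $s$, they generate the action of $G$ by conjugation about the centre $sx_0$. So for general $x_1$, the polynomial $f$ is constant on the entire orbit $O=sx_0+Gy$:
\[
f\bigl(s(x_1)x_0+g\,y(x_1)\bigr)=f(x_1)\qquad\text{for all } g\in G .
\]
Suppose that $ds(w)=1$ for some tangent vector $w$ at a general point $x_1$. Differentiating along $w$, we get
\begin{equation}\label{normal}
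df_p\bigl(x_0+g\,dy(w)\bigr)=df_{x_1}(w),\qquad p=sx_0+gy .
\end{equation}

The orthogonal projection of $Gx_0$ to the Cartan subalgebra $\g^y$ is surjective. Indeed, choose Chevalley generators $\xi_i^\pm$ for $\g^y$. The orbit $Gx_0$ contains an element $h+\sum\xi_i^+$ with $h\in\g^y$. Conjugation by $\exp(\sum c_i\xi_i^-)$ changes its projection by $\sum c_i[\xi_i^-,\xi_i^+]$, which is an arbitrary element of $\g^y$.

Hence we can choose $g$ with $g^{-1}x_0+dy(w)\in[\g,y]$. The vector on the left of \eqref{normal} is then tangent to $O$. It follows that $df_{x_1}(w)=0$ for all $f\in\cA_1$. Since $r_1=r$, this means that $w\in[\g,y]$, and so $ds(w)=0$, a contradiction. Thus $s\in\bbk(x_0)$.

The function $s$ is determined by the condition $x_1-sx_0\in\ga$, so it is $G$-invariant. Write $f\in\cA$ as a polynomial over $\bbk(x_0)$ in the coefficients of $Y_s$. For $\xi\in\g[t^{-1}]$, the vector $[\xi,\lambda]$ lies in $\gm_{<0}$. The corresponding derivation kills $f$ and $x_0$, and sends $Y_s$ to $[\xi,Y_s]$. By the theorem of Ra\"is and Tauvel \cite{RT}, the polynomials in the coefficients of $Y_s$ killed by all these derivations are freely generated by the coefficients of the series $H_j(Y_s)$. So $f$ is a polynomial in these generators over $\bbk(x_0)$. As $f$ and the generators are $G$-invariant, it is a polynomial over $\bbk(x_0)^G$.
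\end{proof}

\begin{cl}\label{graded}
Let $\cA\subset\cS(\g[t])^\g$ be a Poisson-commutative subalgebra satisfying \eqref{count}.
\begin{itemize}
\item[\sf (i)] If $\cA$ is graded by the degree in $t$, then $\cA\subset\cZ(\wg,[0])$ or $\cA\subset\cS(\g)^\g\otimes\cZ(\wg)$.
\item[\sf (ii)] If $\cA\subset\cS(t\g[t])$, then $\cA\subset\cZ(\wg)$.
\item[\sf (iii)] For $\bbk=\mathbb C$, the Feigin--Frenkel centre is the only commutative subalgebra of $\mathcal U(t\g[t])^\g$ whose graded image satisfies \eqref{count} and is maximal among the Poisson-commutative subalgebras of $\cS(t\g[t])^\g$.
\end{itemize}
\end{cl}
\begin{proof}
The Cartan subalgebra $\ga$ is the centraliser of $x_1-sx_0$, or of $x_0$ if $s=\infty$. In (i), it does not change when $x_1$ is rescaled, so $s=0$ or $s=\infty$. In (ii), it does not depend on $x_0$, so $s=0$. By (ii), the graded image in (iii) is $\cZ(\wg)$. By \cite[Thm.\,1]{R}, this algebra is maximal and has exactly one commutative lift to $\mathcal U(t\g[t])^\g$, namely $\mathfrak z(\wg)$.
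\end{proof}

\end{document}
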